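\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Quasimorphisms of branch groups, and commutator width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a just infinite branch group, generated by a finite automaton, whose commutator width is infinite. More generally, the space of homogeneous quasimorphisms of any countable, perfect, locally residually finite group is isometric to that of a finitely generated just infinite branch group. Every finite dimension occurs.
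\end{abstract}


\maketitle

\section*{Introduction}

The commutator width of a group $G$ is the least $n\leq\infty$ such that every element of $[G,G]$ is a product of at most $n$ commutators. The usual way to prove that it is infinite is to find a homogeneous quasimorphism of $G$ which is not a homomorphism. By a theorem of Bavard \cite{Bavard}, such functions exist exactly when the stable commutator length of $G$ is not identically zero. They abound on non-elementary hyperbolic groups \cite{EF}, which also have many normal subgroups. They are harder to find on just infinite groups, that is, infinite groups in which every nontrivial normal subgroup has finite index.

A just infinite group is either a branch group, or virtually a finite power of a simple or hereditarily just infinite group \cite{Gri}. Finitely generated simple groups of infinite commutator width were constructed by Muranov \cite{Muranov}, and finitely presented ones with many quasimorphisms by Caprace and Fujiwara \cite{CF}. The classical hereditarily just infinite groups, irreducible lattices of higher rank, have no nonzero homogeneous quasimorphisms \cite{BM}.

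For branch groups the known results point towards finiteness. Lysenok, Miasnikov and Ushakov proved that the first Grigorchuk group has finite commutator width \cite{LMU}. Bartholdi, Groth and Lysenok showed that this width is $2$, and that every finitely generated subgroup has finite width \cite{BGL}. Fink proved that a just infinite branch group with a rooted element is a bounded product of the conjugacy classes of its generators, \emph{provided} its commutator width is finite \cite[Theorem 5.9]{Fink}. As far as we know, it has remained open whether this width is finite for every finitely generated branch group.

There are two difficulties in finding a counterexample. Finite quotients are of no help, since their commutator width is bounded in terms of the number of generators \cite{NS}. Moreover, the isometric actions of a branch group on trees and on proper hyperbolic spaces are elementary \cite{DG}, so the usual counting quasimorphisms are not available. (A branch group which is not just infinite may surject onto $\Z$ \cite{DG}, but homomorphisms say nothing about commutator length.)

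We answer the question in the negative. Write $Q(G)$ for the space of homogeneous quasimorphisms of $G$. If $G$ is perfect, the defect is a norm on $Q(G)$.

\begin{theorem}\label{A}
There is a perfect, just infinite, regular branch group $G$, generated by a finite automaton, for which $Q(G)$ is infinite dimensional. In particular, $G$ has infinite commutator width.
\end{theorem}

The proof determines all the quasimorphisms of $G$. If we do not ask for self-similarity, we can prescribe them with much freedom.

\begin{theorem}\label{B}
Let $H$ be a countable perfect group whose finitely generated subgroups are residually finite. There is a finitely generated, perfect, just infinite branch group $G$ such that $Q(G)$ is isometrically isomorphic to $Q(H)$.

If $H$ is residually finite, one can arrange that $H\leq G$ and that the isomorphism is given by restriction. In this case $\scl_G(h)=\scl_H(h)$ for all $h\in H$.
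\end{theorem}

\begin{theorem}\label{C}
For every integer $k\geq 0$ there is a finitely generated, perfect, just infinite branch group $G$ with $\dim Q(G)=k$.
\end{theorem}

Branch groups are residually finite. We know of no earlier finitely generated residually finite group whose homogeneous quasimorphisms, modulo homomorphisms, form a nonzero finite dimensional space.

The elements of the group of Theorem~\ref{A} act on $\Z_5^m$ and are affine near almost every point. We apply a quasimorphism to the derivative and integrate. This way of producing invariants comes from the work of Ruelle \cite{Ruelle} and of Gambaudo and Ghys \cite{GG} on area preserving diffeomorphisms. In the opposite direction, the commuting conjugate subgroups of a branch group force every quasimorphism to be an average over the vertices of a level, and this shows that there are no others.

The branch structure is obtained by the commutator trick of P.~M.~Neumann \cite{Neumann} and Segal \cite{Segal}, and the affine automata are those of Brunner and Sidki \cite{BS}. Embeddings into finitely generated branch groups, without control of commutator length, are due to Sidki and Wilson for free groups \cite{SW} and to Kionke and Schesler for finitely generated residually finite groups \cite{KS}.

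Our method does not apply to amenable or torsion groups, on which every homogeneous quasimorphism is a homomorphism. We do not know whether a finitely generated amenable branch group can have infinite commutator width.

\section{Definitions and notation}

We write $[x,y]=xyx^{-1}y^{-1}$. For $g\in[G,G]$, let $\cl_G(g)$ be the least number of commutators whose product is $g$, and let $\scl_G(g)=\lim_k\cl_G(g^k)/k$.

\begin{definition}
A function $\varphi\colon G\to\R$ is a \emph{quasimorphism} if its \emph{defect}
\[
D(\varphi)=\sup_{g,h\in G}|\varphi(gh)-\varphi(g)-\varphi(h)|
\]
is finite. It is \emph{homogeneous} if $\varphi(g^k)=k\varphi(g)$ for all $g\in G$ and $k\in\Z$.
\end{definition}

The following facts about $\varphi\in Q(G)$ are standard; see \cite[Chapter 2]{Calegari}.

(i) $\varphi$ is constant on conjugacy classes, vanishes on elements of finite order, and is additive on commuting elements.

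(ii) If $g$ is a product of $r\geq1$ commutators, then $|\varphi(g)|\leq(2r-1)D(\varphi)$. In particular $|\varphi(g)|\leq 2D(\varphi)\cl_G(g)$.

(iii) Two homogeneous functions whose difference is bounded are equal.

(iv) If $\varphi$ vanishes on a normal subgroup, it descends to a homogeneous quasimorphism of the quotient with the same defect.

(v) (Bavard duality.) If $G$ is perfect, then $\scl_G(g)$ is the supremum of $\varphi(g)/2$ over all $\varphi\in Q(G)$ with $D(\varphi)\leq1$.

By (ii), a perfect group with $Q(G)\neq0$ has infinite commutator width.

\medskip

Let $X_1,X_2,\dots$ be finite alphabets, each with at least five letters, two of which are called $0$ and $1$. Let $T_n$ be the rooted tree of finite words $x_{n+1}x_{n+2}\cdots x_k$ with $x_i\in X_i$. The $n$-th level of $T=T_0$ is $L_n=X_1\times\dots\times X_n$, and we put $N_n=|L_n|\geq5^n$. The boundary $\partial T=\prod_iX_i$ carries the uniform probability measure $\mu$, which is invariant under $\Aut(T)$. The \emph{cylinder} of a vertex is the set of boundary points beginning with it.

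The \emph{section} of $g\in\Aut(T)$ at $v\in L_n$ is the element $g|_v\in\Aut(T_n)$ defined by $g(vw)=g(v)\,g|_v(w)$. We have
\begin{equation}\label{chain}
(gh)|_v=g|_{h(v)}\,h|_v .
\end{equation}
The same notation is used for each $T_n$. We let $\Alt(X_{n+1})$ act on $T_n$ by changing the first letter only. An automorphism fixing the first level is written as the tuple of its sections, starting with those at $0$ and $1$.

\begin{definition}
A group $G\leq\Aut(T)$ is a \emph{branch group} if, for every $n$, it is transitive on $L_n$, and its elements supported below a single vertex of $L_n$ generate a subgroup $\operatorname{rist}_G(n)$ of finite index.
\end{definition}

Every nontrivial normal subgroup of a branch group contains the commutator subgroup of $\operatorname{rist}_G(n)$ for some $n$ \cite{Gri}. If all the alphabets are equal to $X$ and $G=G\wr\Alt(X)$, then $G$ is regular branch (over itself). A group is \emph{generated by a finite automaton} if it has a finite generating set closed under taking sections.

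\section{Quasimorphisms of a class of branch groups}

Let $\Pi$ be a perfect group with a finite symmetric generating set $S$. For every $n\geq0$ let $\pi_n\colon\Pi\to\Aut(T_n)$ be a homomorphism whose image contains $\Alt(X_{n+1})$. The recursion
\[
\bar\pi_n(p)=\bigl(\bar\pi_{n+1}(p),\ \pi_{n+1}(p),\ 1,\dots,1\bigr)
\]
defines homomorphisms $\bar\pi_n\colon\Pi\to\Aut(T_n)$. For instance, $\bar\pi_0(p)$ acts as $\pi_j(p)$ below the vertex $0^{j-1}1$ for every $j\geq1$, and trivially elsewhere. Put
\[
G_n=\langle\pi_n(\Pi),\bar\pi_n(\Pi)\rangle,\qquad G=G_0 .
\]
These groups are finitely generated and perfect.

Suppose that we are also given a countable perfect group $H$, an ascending union of groups $E=\bigcup_{n\geq0}E_n$, an epimorphism $\rho\colon E\to H$, and embeddings $\varepsilon_n\colon E_n\to\Aut(T_n)$. We consider the following conditions, for all $n\geq0$.

\smallskip
(C1) Every element of $Q(E_n)$ vanishes on $E_n\cap\ker\rho$.

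(C2) For $e\in E_n$ and $x\in X_{n+1}$, we have $\varepsilon_n(e)|_x=\varepsilon_{n+1}(e')$ for some $e'\in E_{n+1}$ with $\rho(e')=\rho(e)$.

(C3) For $s\in S$ and $x\in X_{n+1}$, we have $\pi_n(s)|_x=\varepsilon_{n+1}(e)$ for some $e\in E_{n+1}$ with $\cl_H(\rho(e))\leq C(n+1)$. The constant $C$ does not depend on $n$.

(C4) $\varepsilon_n(E_n)\leq G_n$.

\begin{theorem}\label{main}
Assume \textup{(C1)--(C4)}. Then

a) $G_n=G_{n+1}\wr\Alt(X_{n+1})$, and $G_n$ is a just infinite branch group, for every $n$.

b) $Q(G)$ is isometrically isomorphic to $Q(H)$.

c) Suppose in addition that $H\leq E_0$ and that $\rho$ is the identity on $H$, and identify $H$ with $\varepsilon_0(H)$. Then the restriction $Q(G)\to Q(H)$ is an isometric isomorphism, and $\scl_G=\scl_H$ on $H$. Moreover, the restriction $H^q_b(G;\R)\to H^q_b(H;\R)$ in bounded cohomology is onto for every $q$.
\end{theorem}

\begin{corollary}\label{cor}
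Assume \textup{(C1)--(C4)} and $Q(H)\neq0$. Then $G$ has infinite commutator width, and it has infinite diameter with respect to any finite union of conjugacy classes. It has an isometric action with loxodromic elements on a graph quasi-isometric to a line, although every subgroup of finite index has Serre's property \textup{(FA)}.
\end{corollary}

\begin{proof}
A nonzero element of $Q(G)$ is unbounded, but is bounded on commutators and on finite unions of conjugacy classes. This gives the first sentence. It also gives the action on a quasi-line, by \cite[Lemma 4.15]{ABO}.

A finitely generated branch group which surjects neither onto $\Z$ nor onto the infinite dihedral group has (FA) \cite[Theorem 1]{DG}. This applies to the perfect groups $G_n$. A subgroup of finite index in $G$ contains some $\operatorname{rist}_G(n)=G_n^{L_n}$. Finally, (FA) passes to finite products and to overgroups of finite index.
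\end{proof}

We need several preliminary statements. The first does not use conditions (C1)--(C4).

\begin{lemma}\label{neumann}
The group $G_n$ contains $G_{n+1}\wr\Alt(X_{n+1})$.
\end{lemma}

\begin{proof}
Choose $a\in\Alt(X_{n+1})$ which fixes $0$ and moves $1$. For $p,q\in\Pi$,
\[
[\bar\pi_n(p),\,a\bar\pi_n(q)a^{-1}]=\bigl(\bar\pi_{n+1}([p,q]),1,\dots,1\bigr).
\]
As $\Pi$ is perfect, $G_n$ contains $(\bar\pi_{n+1}(p),1,\dots,1)$ for every $p$. Hence it also contains $(1,\pi_{n+1}(p),1,\dots,1)$. Conjugating by $\Alt(X_{n+1})$, we obtain all the generators of $G_{n+1}$ in every coordinate.
\end{proof}

From now until the end of the section we assume (C1)--(C4).

\begin{definition}
A vertex $v\in L_n$ is \emph{regular} for $g\in G$ if $g|_v=\varepsilon_n(e)$ for some $e\in E_n$. In this case we put $\delta_g(v)=\rho(e)$, and $\delta_g(\xi)=\rho(e)$ for all $\xi$ in the cylinder of $v$. We call $\delta_g$ the \emph{derivative} of $g$.
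\end{definition}

By (C2), the descendants of a regular vertex are regular and give the same value, so $\delta_g(\xi)$ is unambiguous. If $v$ is regular for $h$ and $h(v)$ is regular for $g$, then by \eqref{chain} $v$ is regular for $gh$, and on its cylinder
\begin{equation}\label{cocycle}
\delta_{gh}(\xi)=\delta_g(h\xi)\,\delta_h(\xi).
\end{equation}

\begin{lemma}\label{regular}
Let $g$ be a product of $\ell$ elements of $\pi_0(S)\cup\bar\pi_0(S)$.

a) On each level at most $2\ell$ vertices are not regular for $g$. In particular, $\delta_g$ is defined almost everywhere.

b) The average of $\cl_H(\delta_g)$ over the cylinder of any $v\in L_n$ is at most $\ell C(n+1)$.
\end{lemma}

\begin{proof}
By \eqref{cocycle} and the invariance of $\mu$, it is enough to treat $\ell=1$. For $\pi_0(s)$, all the vertices other than the root are regular and $\cl_H(\delta_g)\leq C$.

Let $g=\bar\pi_0(s)$ and $n\geq1$. The sections at $0^n$ and $0^{n-1}1$ are $\bar\pi_n(s)$ and $\pi_n(s)$. Every other section on level $n$ is trivial, or is a section of some $\pi_j(s)$ with $j<n$, and so lies in $\varepsilon_n(E_n)$. This proves a).

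On the cylinder of $0^{j-1}1$ we have $\cl_H(\delta_g)\leq C(j+1)$, and almost everywhere outside these cylinders $\delta_g=1$. This proves b) for $v\neq0^n$. For $v=0^n$, $n\geq0$, the average is at most
\[
\sum_{j>n}C(j+1)5^{n-j}\leq C(n+1).\qedhere
\]
\end{proof}

\begin{notation}
Let $L$ be a finite set. An element $u\in H\wr\Sym(L)$ consists of a permutation $v\mapsto u(v)$ and entries $u_v\in H$, with $(uw)_v=u_{w(v)}w_v$. To a cycle $v_1\mapsto v_2\mapsto\dots\mapsto v_r\mapsto v_1$ of $u$ we associate the \emph{cycle product} $u_{v_r}\cdots u_{v_1}$, which is well defined up to conjugacy. For $\theta\in Q(H)$, let $\theta^\sharp(u)$ be the sum of the values of $\theta$ on the cycle products of $u$.
\end{notation}

The next lemma is the usual transfer to a finite cover.

\begin{lemma}\label{wreath}
The function $\theta^\sharp$ is a homogeneous quasimorphism of defect at most $|L|D(\theta)$, and
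\[
\Bigl|\theta^\sharp(u)-\sum_{v\in L}\theta(u_v)\Bigr|\leq|L|D(\theta).
\]
Replacing one entry $x$ of $u$ by $y$ changes $\theta^\sharp(u)$ by at most $|\theta(x)|+|\theta(y)|+2D(\theta)$.
\end{lemma}

\begin{proof}
The last two assertions follow from the definition of the defect, and clearly $\theta^\sharp(u^{-1})=-\theta^\sharp(u)$. For $k\geq1$, a cycle of $u$ of length $r$ and with product $c$ splits into $d=\gcd(r,k)$ cycles of $u^k$, each with product conjugate to $c^{k/d}$. Thus $\theta^\sharp$ is homogeneous.

Let $\Sigma$ be a compact connected oriented surface of genus $\gamma$ with $b\geq1$ boundary components and $\chi(\Sigma)<0$. Consider a homomorphism $\pi_1(\Sigma)\to H$. Suitable representatives $c_1,\dots,c_b$ of the images of the boundary components multiply to a product of $\gamma$ commutators. Therefore
\begin{equation}\label{surface}
\Bigl|\sum_i\theta(c_i)\Bigr|\leq(2\gamma+b-2)D(\theta)=-\chi(\Sigma)D(\theta).
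\end{equation}
Indeed, for $\gamma\geq1$ this follows from (ii), and for $\gamma=0$ from $c_1\cdots c_{b-1}=c_b^{-1}$.

Given $u$ and $w$, map the fundamental group of a pair of pants to $H\wr\Sym(L)$ so that the boundary curves go to $u$, $w$ and $(uw)^{-1}$. The action on $L$ defines a cover of Euler characteristic $-|L|$. The fundamental group of a component is the stabilizer of some $v\in L$, and taking the entry at $v$ maps it homomorphically to $H$. The boundary curves of the cover go to the cycle products of $u$, $w$ and $(uw)^{-1}$. Summing \eqref{surface} over the components gives the bound on the defect.
\end{proof}

\begin{proposition}\label{integrate}
For $\theta\in Q(H)$ and $g\in G$, the integral
\[
I_\theta(g)=\int_{\partial T}\theta(\delta_g(\xi))\,d\mu(\xi)
\]
converges absolutely. There is a unique $\widehat\theta\in Q(G)$ at bounded distance from $I_\theta$, and $D(\widehat\theta)\leq D(\theta)$.
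\end{proposition}

\begin{proof}
Convergence follows from (ii) and Lemma~\ref{regular}~b) with $n=0$. Uniqueness follows from (iii).

Let $g_{(n)}\in H\wr\Sym(L_n)$ act on $L_n$ as $g$ does, with entry $\delta_g(v)$ if $v$ is regular for $g$, and entry $1$ otherwise. The cylinders of the regular vertices of level $n$ increase to a set of full measure. Hence the average of $\theta$ over the entries of $g_{(n)}$ tends to $I_\theta(g)$. By Lemma~\ref{wreath}, the limit
\[
\widehat\theta(g)=\lim_{n\to\omega}\frac{\theta^\sharp(g_{(n)})}{N_n}
\]
along a fixed nonprincipal ultrafilter $\omega$ exists, and $|\widehat\theta-I_\theta|\leq D(\theta)$.

Fix $g,h\in G$ and $k\in\Z$. The elements $(gh)_{(n)}$ and $g_{(n)}h_{(n)}$ define the same permutation. By \eqref{cocycle} and Lemma~\ref{regular}, they differ in a number of entries bounded independently of $n$, and all their entries have commutator length $O(n)$. The same holds for $(g^k)_{(n)}$ and $(g_{(n)})^k$. By (ii) and the last assertion of Lemma~\ref{wreath},
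\[
\theta^\sharp((gh)_{(n)})=\theta^\sharp(g_{(n)}h_{(n)})+O(n),\qquad
\theta^\sharp((g^k)_{(n)})=k\,\theta^\sharp(g_{(n)})+O(n).
\]
Divide by $N_n\geq5^n$ and use $D(\theta^\sharp)\leq N_nD(\theta)$. We find that $\widehat\theta$ is homogeneous and has defect at most $D(\theta)$.
\end{proof}

By Lemma~\ref{neumann}, $G$ contains $G_n^{L_n}$. Let $\Delta_n\colon G_n\to G_n^{L_n}\leq G$ be the diagonal embedding.

\begin{proof}[Proof of Theorem~\ref{main}]
a) By (C3) and (C4), the first level sections of the generators of $G_n$ lie in $G_{n+1}$. Being perfect, $G_n$ acts on the first level by even permutations. Together with Lemma~\ref{neumann} this gives $G_n=G_{n+1}\wr\Alt(X_{n+1})$.

Iterating, we get $G=G_n^{L_n}\rtimes W_n$, where the finite group $W_n$ is the iterated wreath product of the first $n$ alternating groups. It is transitive on $L_n$ and has trivial sections on that level. So $G$ is branch and $\operatorname{rist}_G(n)=G_n^{L_n}$. These subgroups are perfect, hence every nontrivial normal subgroup contains one of them, and $G$ is just infinite. The same argument applies to each $G_n$.

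\smallskip
b) We construct an inverse to the linear map $\theta\mapsto\widehat\theta$. Let $\psi\in Q(G)$, and put $\psi_n=\psi\circ\Delta_n\in Q(G_n)$. Then $D(\psi_n)\leq D(\psi)$.

For $f\in G_n$, the $N_n$ copies of $f$ in the factors of $G_n^{L_n}$ commute, are conjugate under $W_n$, and have product $\Delta_n(f)$. By (i), $\psi$ takes the value $\psi_n(f)/N_n$ on each of them. Every $g\in G$ is the product of an element of $W_n$, on which $\psi$ vanishes, and the tuple $(g|_v)_{v\in L_n}$. Using (i) again, we obtain
\begin{equation}\label{average}
\Bigl|\psi(g)-\frac1{N_n}\sum_{v\in L_n}\psi_n(g|_v)\Bigr|\leq D(\psi)
\end{equation}
for all $g$ and $n$.

By (C1) and (iv), $\psi_n\circ\varepsilon_n=\theta_n\circ\rho$ for some $\theta_n\in Q(\rho(E_n))$ of defect at most $D(\psi)$. Let $e\in E_n$, and apply \eqref{average} on a level $m>n$ to $g=\Delta_n(\varepsilon_n(e))$. By (C2) we get
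\[
|\theta_n(\rho(e))-\theta_m(\rho(e))|\leq D(\psi).
\]
By (iii), $\theta_m$ extends $\theta_n$. So the functions $\theta_n$ define an element $\theta=R(\psi)\in Q(H)$ with $D(\theta)\leq D(\psi)$. It is characterized by
\begin{equation}\label{R}
\theta(\rho(e))=\psi(\Delta_n(\varepsilon_n(e)))\qquad(n\geq0,\ e\in E_n).
\end{equation}

We claim that $\psi=\widehat\theta$. Let $g$ be a product of $\ell$ generators, and let $v\in L_n$ with $n\geq1$. By \eqref{chain} and the proof of Lemma~\ref{regular}, the section $g|_v$ is a product of $\ell$ factors. Each factor is of the form $\pi_n(s)$ or $\bar\pi_n(s)$ with $s\in S$, or $\varepsilon_n(e)$ with $\cl_H(\rho(e))\leq C(n+1)$. On factors of the first two kinds, $|\psi_n|$ is at most $2D(\psi)\cl_\Pi(s)$. On factors of the third kind it equals $|\theta(\rho(e))|\leq2D(\psi)C(n+1)$. Hence $\psi_n(g|_v)=O(n)$, uniformly in $v$.

At most $2\ell$ vertices of $L_n$ are not regular, so their contribution to the average in \eqref{average} is $O(n/N_n)$. A regular vertex has $\psi_n(g|_v)=\theta(\delta_g(v))$, so the contribution of the regular vertices tends to $I_\theta(g)$. Thus $|\psi-I_\theta|\leq D(\psi)$, which proves the claim.

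Conversely, let $\theta\in Q(H)$ be arbitrary. The derivative of $\Delta_n(\varepsilon_n(e))$ is the constant $\rho(e)$. So $I_\theta\circ\Delta_n\circ\varepsilon_n=\theta\circ\rho$ on $E_n$, and by (iii) the same holds with $\widehat\theta$ in place of $I_\theta$. By \eqref{R}, $R(\widehat\theta)=\theta$.

The maps $R$ and $\theta\mapsto\widehat\theta$ are therefore mutually inverse. Neither increases the defect, so both are isometries.

\smallskip
c) By \eqref{R} with $n=0$, the map $R$ is the restriction to $H$. The equality of stable commutator lengths follows from (v). For a bounded inhomogeneous cochain $c\colon H^q\to\R$, put
\[
\widetilde c(g_1,\dots,g_q)=\int_{\partial T}
c\bigl(\delta_{g_1}(g_2\cdots g_q\xi),\dots,\delta_{g_{q-1}}(g_q\xi),\delta_{g_q}(\xi)\bigr)\,d\mu(\xi).
\]
This is a bounded cochain on $G$. By \eqref{cocycle} and the invariance of $\mu$, the map $c\mapsto\widetilde c$ commutes with the coboundary. Since $\delta_h\equiv h$ for $h\in H$, the restriction of $\widetilde c$ to $H$ is $c$.
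\end{proof}

\section{An automaton group of infinite commutator width}

Let $H\leq GL_m(\Z)$, $m\geq1$, be a finitely generated perfect group with $[\Z^m,H]=\Z^m$. Then the affine group $E=\Z^m\rtimes H$ is finitely generated and perfect. Let $\rho\colon E\to H$ be the linear part, and put $E_n=E$ for all $n$.

Take all the alphabets equal to $X=\{0,1,2,3,4\}^m$, with any two letters distinguished. Expansion in base $5$ identifies $\partial T$ with $\Z_5^m$, where $\Z_5$ is the ring of $5$-adic integers. The affine action of $E$ on $\Z_5^m$ gives an embedding $\varepsilon\colon E\to\Aut(T)$, and we put $\varepsilon_n=\varepsilon$.

Let $\Pi=\Alt(X)*E$, and let $S$ be the union of finite symmetric generating sets of the two factors. For every $n$, let $\pi_n=\pi$ be the homomorphism which is the action on the first letter on $\Alt(X)$, and is $\varepsilon$ on $E$. The group $G$ of Section~2 is then generated by the elements
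\[
\pi(s),\qquad \bar\pi(s)=(\bar\pi(s),\pi(s),1,\dots,1)\qquad(s\in S).
\]

\begin{theorem}\label{automaton}
The group $G$ is generated by a finite automaton. It is perfect and just infinite, and $G=G\wr\Alt(X)$. It contains $H$, and the restriction $Q(G)\to Q(H)$ is an isometric isomorphism.
\end{theorem}

The following computation is that of \cite{BS}.

\begin{lemma}\label{affine}
An element of $\varepsilon(E)$ has finitely many sections. All of them lie in $\varepsilon(E)$ and have the same linear part.
\end{lemma}

\begin{proof}
Consider the map $\xi\mapsto A\xi+t$. For $x\in X$, write $Ax+t=y+5t'$ with $y\in X$ and $t'\in\Z^m$. Then
\[
A(x+5\xi)+t=y+5(A\xi+t'),
\]
so the section at $x$ is $\xi\mapsto A\xi+t'$. In the supremum norm, $\|t'\|\leq(\|t\|+4\|A\|+4)/5$. By induction, the translation parts of all the sections have norm at most $\max(\|t\|,\|A\|+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{automaton}]
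By (i), an element of $Q(E)$ restricts to an $H$-invariant homomorphism on $\Z^m$. It therefore vanishes on $[\Z^m,H]=\Z^m$, which is (C1). Lemma~\ref{affine} gives (C2). It also gives (C3), because $S$ is finite and $\pi_n$ does not depend on $n$. Condition (C4) holds since $\varepsilon(E)\leq\pi(\Pi)$. So Theorem~\ref{main} applies, with $G_n=G$ for all $n$.

The sections of $\bar\pi(s)$ are $1$, $\bar\pi(s)$ and the sections of $\pi(s)$. By Lemma~\ref{affine}, the sections of all the generators thus form a finite subset of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $H=\Alt(5)*\Alt(5)$. This group is perfect, and it is non-elementary hyperbolic, so $Q(H)$ is infinite dimensional \cite{EF}. It has a free subgroup of finite index, which embeds in $SL_2(\Z)$. By induction of representations, $H$ acts faithfully on a free abelian group $M$ of finite rank.

Let $J$ be the augmentation ideal of $\Z H$, and put $V=JM$. Since $J/J^2\cong H/[H,H]=0$, we have $[V,H]=JV=V$. The kernel of the action of $H$ on $V$ acts trivially on both $V$ and $M/V$, so it is abelian. As $H$ has no nontrivial abelian normal subgroup, it acts faithfully on $V\cong\Z^m$. Now apply Theorem~\ref{automaton} and Corollary~\ref{cor}.
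\end{proof}

\section{Branch groups with prescribed quasimorphisms}

To treat a group $H$ which is not finitely generated, we introduce its elements gradually along the tree. Two elementary lemmas allow us to do this with a fixed group $\Pi$.

\begin{lemma}\label{three}
Let $X=\{0,1,\dots,4j\}$ with $j\geq2$. Then $\Alt(X)$ is generated by $B=\Alt(\{0,\dots,4\})$ and two other subgroups isomorphic to $\Alt(5)$.
\end{lemma}

\begin{proof}
Put $Y_i=\{4i,\dots,4i+4\}$ for $0\leq i<j$. Let $B'$ be a copy of $\Alt(5)$ acting diagonally on the sets $Y_i$ with $i$ even and fixing the other points. Define $B''$ in the same way for $i$ odd. The group $K=\langle B,B',B''\rangle$ is transitive.

Join two points if they lie in the support of a $3$-cycle of $K$. The connected components are permuted by $K$, and one of them contains $Y_0$. This component is preserved by $B$ and $B'$, which preserve $Y_0$, and by $B''$, which fixes $0$. So it is all of $X$. A family of $3$-cycles whose supports connect $X$ generates $\Alt(X)$.
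\end{proof}

\begin{lemma}\label{commutator}
Suppose that $X_{n+1}$ contains $\{0,\dots,4\}$, and let $B$ be as above. For $x,y\in\Aut(T_{n+1})$ put $\dot x=(x,1,\dots,1)$ and $\dot y=(y,1,\dots,1)$. Then
\[
([x,y],1,\dots,1)\in\langle B,\ \dot xB\dot x^{-1},\ \dot yB\dot y^{-1}\rangle .
\]
\end{lemma}

\begin{proof}
Choose $b,b'\in B$ with $b(0)=1$ and $b'(0)=2$. The group contains
\[
[\dot x,b]=(x,x^{-1},1,1,\dots,1),\qquad[\dot y,b']=(y,1,y^{-1},1,\dots,1),
\]
and hence their commutator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $E=H$, and let $\rho$ be the identity, so that (C1) is trivial. Write $H$ as an ascending union of residually finite subgroups $E_n$. If $H$ is residually finite, take $E_n=H$ for all $n$.

Enumerate the nontrivial elements of $H$. For each $n$, choose a finite quotient of $E_n$ in which those of the first $n$ elements that lie in $E_n$ survive. Let $X_{n+1}$ consist of two copies of this quotient, on which $E_n$ acts by translation, and enough fixed points to make $|X_{n+1}|$ of the form $4j+1$ with $j\geq2$. Number its letters from $0$ to $4j$. The group $E_n$ acts on $X_{n+1}$ by even permutations.

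For $k>n$ the group $E_n\leq E_{k-1}$ acts on $X_k$. Let $\varepsilon_n$ be the resulting letter by letter action of $E_n$ on $T_n$. It is faithful by the choice of the quotients. All the first level sections of $\varepsilon_n(e)$ are equal to $\varepsilon_{n+1}(e)$, which gives (C2).

Choose pairs $(x_n,y_n)\in E_{n+1}\times E_{n+1}$ with $\cl_H(x_n),\cl_H(y_n)\leq n+1$, so that every pair of elements of $H$ occurs infinitely often. To do this, list every pair infinitely often and insert the pair $(1,1)$ as many times as necessary.

Let $\Pi$ be the free product of five copies of $\Alt(5)$, and let $S$ be the union of the factors. Let $\pi_n$ map the first three factors onto the subgroups of $\Alt(X_{n+1})$ given by Lemma~\ref{three}. Let it map the last two onto the conjugates of $B$ by
\[
(\varepsilon_{n+1}(x_n),1,\dots,1)\quad\text{and}\quad(\varepsilon_{n+1}(y_n),1,\dots,1).
\]
For $s\in S$, the first level sections of $\pi_n(s)$ are images under $\varepsilon_{n+1}$ of $1$, $x_n^{\pm1}$ or $y_n^{\pm1}$. So (C3) holds with $C=1$.

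It remains to check (C4). Let $e\in E_n$. The element $\varepsilon_n(e)$ is a product of an element of $\Alt(X_{n+1})$ and of $\Alt(X_{n+1})$-conjugates of $(\varepsilon_{n+1}(e),1,\dots,1)$. Together with Lemma~\ref{neumann} this gives
\begin{equation}\label{descend}
\varepsilon_{n+1}(e)\in G_{n+1}\ \Longrightarrow\
(\varepsilon_{n+1}(e),1,\dots,1)\in G_n\ \Longrightarrow\
\varepsilon_n(e)\in G_n .
\end{equation}
As $H$ is perfect, $e\in[E_m,E_m]$ for some $m\geq n$. By \eqref{descend}, it is enough to show that $\varepsilon_m([x,y])\in G_m$ for all $x,y\in E_m$. Choose $k\geq m$ with $(x_k,y_k)=(x,y)$. By Lemma~\ref{commutator}, $G_k$ contains $(\varepsilon_{k+1}([x,y]),1,\dots,1)$. Repeated use of \eqref{descend} now gives $\varepsilon_m([x,y])\in G_m$.

Both assertions follow from Theorem~\ref{main}.
\end{proof}

For Theorem~\ref{C} we need a suitable group $H$, and we use two known results.

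First, let $\mathcal H$ be the group of increasing homeomorphisms of $\R$ which commute with the unit translation $z$. The translation number $\rot$ is a homogeneous quasimorphism of $\mathcal H$, and $\rot(fz^i)=\rot(f)+i$. By Eisenbud, Hirsch and Neumann \cite{EHN}, an element $f$ is a commutator in $\mathcal H$ if $\min(f(t)-t)<1$ and $\max(f(t)-t)>-1$. This holds in particular if $|\rot(f)|<1$.

Second, let $K$ be a torsion-free hyperbolic group and $1\neq w\in K$. The subgroup $\langle[u,v]\rangle$ is malnormal in the free group $F(u,v)$. Therefore the amalgam
\begin{equation}\label{amalgam}
K*_{w=[u,v]}F(u,v)
\end{equation}
is again torsion-free and hyperbolic \cite{BF,KM}. Cyclic subgroups of hyperbolic groups are quasiconvex. So a group obtained from $\Z$ by finitely many operations \eqref{amalgam} is a hyperbolic group with a quasiconvex hierarchy. By Wise's theorem \cite{Wise} it is virtually special, and in particular residually finite.

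\begin{proposition}\label{one}
There is a countable, perfect, locally residually finite group $H_1$ with $\dim Q(H_1)=1$.
\end{proposition}

\begin{proof}
Let $K_0=\langle a\rangle\cong\Z$, and let $f\colon K_0\to\mathcal H$ send $a$ to the translation by $1/2$. Suppose that $K_i$ and $f\colon K_i\to\mathcal H$ have been defined. Choose $1\neq w\in K_i$ with $|\rot f(w)|<1$, and let $K_{i+1}$ be the amalgam \eqref{amalgam} with $K=K_i$. Since $f(w)$ is a commutator, $f$ extends to $K_{i+1}$. By the usual diagonal enumeration, we can arrange that every such element of every $K_i$ is chosen at some stage.

Let $H_1=\bigcup_iK_i$. This group is countable and locally residually finite. Put $\tau=\rot\circ f\in Q(H_1)$. Then $\tau(a)=1/2$, and every $w\in H_1$ with $|\tau(w)|<1$ is a commutator.

For $g\in H_1$, let $i$ be the integer part of $\tau(g)$. As $f(a^2)=z$, we have $0\leq\tau(ga^{-2i})<1$. So $ga^{-2i}$ is a commutator. Since $a$ is also a commutator, $H_1$ is perfect. Moreover, every $\varphi\in Q(H_1)$ satisfies
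\[
|\varphi(g)-2i\varphi(a)|\leq2D(\varphi).
\]
Thus $\varphi-2\varphi(a)\tau$ is bounded, and by (iii) it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By (i), a homogeneous quasimorphism of a direct product is the sum of its restrictions to the factors. Hence $\dim Q(H_1^k)=k$. The group $H_1^k$ is countable, perfect and locally residually finite, so Theorem~\ref{B} applies to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABO} C.~Abbott, S.~Balasubramanya, D.~Osin, \emph{Hyperbolic structures on groups}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem{BGL} L.~Bartholdi, T.~Groth, I.~Lysenok, \emph{Commutator width in the first Grigorchuk group}, Groups Geom. Dyn. \textbf{16} (2022), 493--522.

\bibitem{Bavard} C.~Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. \textbf{37} (1991).

\bibitem{BF} M.~Bestvina, M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. \textbf{35} (1992).

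\bibitem{BS} A.~M.~Brunner, S.~Sidki, \emph{The generation of $GL(n,\Z)$ by finite state automata}, Internat. J. Algebra Comput. \textbf{8} (1998).

\bibitem{BM} M.~Burger, N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002).

\bibitem{Calegari} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{CF} P.-E.~Caprace, K.~Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups}, Geom. Funct. Anal. \textbf{19} (2010).

\bibitem{DG} T.~Delzant, R.~Grigorchuk, \emph{Homomorphic images of branch groups, and Serre's property (FA)}, arXiv:0704.2572.

\bibitem{EHN} D.~Eisenbud, U.~Hirsch, W.~Neumann, \emph{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. \textbf{56} (1981).

\bibitem{EF} D.~B.~A.~Epstein, K.~Fujiwara, \emph{The second bounded cohomology of word-hyperbolic groups}, Topology \textbf{36} (1997).

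\bibitem{Fink} E.~Fink, \emph{Conjugacy growth and conjugacy width of certain branch groups}, arXiv:1409.8222.

\bibitem{GG} J.-M.~Gambaudo, \'E.~Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems \textbf{24} (2004).

\bibitem{Gri} R.~I.~Grigorchuk, \emph{Just infinite branch groups}, in: New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000.

\bibitem{KM} O.~Kharlampovich, A.~Myasnikov, \emph{Hyperbolic groups and free constructions}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\bibitem{KS} S.~Kionke, E.~Schesler, \emph{Realising residually finite groups as subgroups of branch groups}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem{LMU} I.~Lysenok, A.~Miasnikov, A.~Ushakov, \emph{Quadratic equations in the Grigorchuk group}, Groups Geom. Dyn. \textbf{10} (2016).

\bibitem{Muranov} A.~Muranov, \emph{Finitely generated infinite simple groups of infinite commutator width}, Internat. J. Algebra Comput. \textbf{17} (2007).

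\bibitem{Neumann} P.~M.~Neumann, \emph{Some questions of Edjvet and Pride about infinite groups}, Illinois J. Math. \textbf{30} (1986).

\bibitem{NS} N.~Nikolov, D.~Segal, \emph{On finitely generated profinite groups, I: strong completeness and uniform bounds}, Ann. of Math. \textbf{165} (2007).

\bibitem{Ruelle} D.~Ruelle, \emph{Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42} (1985).

\bibitem{Segal} D.~Segal, \emph{The finite images of finitely generated groups}, Proc. London Math. Soc. \textbf{82} (2001).

\bibitem{SW} S.~Sidki, J.~S.~Wilson, \emph{Free subgroups of branch groups}, Arch. Math. \textbf{80} (2003).

\bibitem{Wise} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
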